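\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSU}{\mathrm{PSU}}\newcommand{\PGU}{\mathrm{PGU}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sz}{{}^2B_2}\newcommand{\Ree}{{}^2G_2}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathbb F}\newcommand{\cF}{\mathcal F}\newcommand{\hS}{\widehat S}
\newtheorem{mainthm}{Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\title{The binary actions of almost simple groups of Lie rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

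\begin{document}
\begin{abstract}
Gill, Hunt and Spiga determined the primitive binary actions of the almost simple groups with socle $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ or $\Ree(q)$. We remove the hypothesis of primitivity and classify all faithful transitive binary actions of these groups. The list includes three infinite families, arising from orthogonal geometry, which have no counterpart for the simple groups. We also classify the intransitive binary actions in terms of those of the quotient by the socle. No computer calculations are used.
\end{abstract}
\maketitle

\section{Introduction}

Let a finite group $G$ act on a finite set $\Omega$. The action is \emph{binary} if, for every $n\ge2$, two tuples in $\Omega^n$ lie in the same orbit as soon as every pair of entries of the first can be mapped to the corresponding pair of entries of the second.

Throughout, $q=p^f$ with $p$ prime, and $S$ is one of
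\[
\PSL_2(q)\ (q\ge4,\ q\ne5),\qquad \PSU_3(q)\ (q\ge3),\qquad \Sz(q)\ (q\ge8),\qquad \Ree(q)\ (q\ge27).
\]
Since $\PSL_2(5)\cong\PSL_2(4)$ and $\Ree(3)'\cong\PSL_2(8)$, these are all the simple groups of Lie rank one. We write $U$ for a Sylow $p$-subgroup of $S$, and $Z$ for the centre of $U$.

\subsection*{Previous results}
Gill, Hunt and Spiga \cite{GHS} proved that the only primitive binary groups with socle $S$ are $\Sym(5)$ and $\Sym(6)$ in their natural actions. Gill, Liebeck and Spiga \cite{GLS} later completed the classification of all primitive binary groups, proving Cherlin's conjecture.

Work on imprimitive actions has concentrated on simple and quasisimple groups.
\begin{itemize}
\item Gill and Guillot treated the alternating groups in \cite{GG1}. In \cite{GG2} they classified the transitive binary actions of the simple groups $\PSL_2(q)$ and $\Sz(q)$, and those of $\PSU_3(q)$ and $\Ree(q)$ with stabilisers of even order.
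\item Gill, Guillot and Liebeck \cite{GGL} studied simple groups of characteristic $2$. They also showed that $S$ is binary on the cosets of $Z$, unless $S=\PSL_2(q)$ with $q$ odd.
\item Del Valle and Gill \cite{dVG} classified the binary actions of the quasisimple sporadic groups. They also announce a forthcoming paper with Liebeck on the transitive binary actions of quasisimple groups of Lie type of untwisted rank at most $2$.
\end{itemize}

\subsection*{New results}
We treat every group $G$ with $S\le G\le\Aut(S)$. An \emph{outer involution} is an involution in $\Aut(S)\setminus S$. When $S=\PSL_2(q)$, we let $\Aut(S)$ act on $\F_q\cup\{\infty\}$ and take $U=\{x\mapsto x+\beta:\beta\in\F_q\}$. If moreover $q=s^2$, we put
\[
D=\{x\mapsto\lambda x,\ \ x\mapsto\lambda x^s\ :\ \lambda^{s+1}=1\},
\]
a dihedral group of order $2(s+1)$.

\begin{mainthm}\label{A}
Let $S\le G\le\Aut(S)$, and let $H$ be a subgroup of $G$ not containing $S$. The action of $G$ on the cosets of $H$ is binary if and only if, up to conjugacy in $\Aut(S)$, one of the following holds.
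\begin{enumerate}
\item $H=1$, or $H$ is generated by an outer involution.
\item $H=Z$, and $S$ is not $\PSL_2(q)$ with $q$ odd.
\item $S=\PSL_2(2^f)$ with $f$ odd, and $H$ is a subgroup of $S$ of order $3$.
\item $S=\PSL_2(q)$ with $q\equiv3\pmod4$, and $H=\{x\mapsto\pm x+\beta:\beta\in\F_q\}$.
\item $S=\PSL_2(q)$ with $q=s^2$ even, and $H=D$ or $H=UD$.
\item $G=\mathrm{P\Sigma L}_2(9)\cong\Sym(6)$, and $H$ is a natural subgroup $\Sym(k)$ with $k\in\{3,4,5\}$.
\end{enumerate}
\end{mainthm}

The only maximal subgroups in this list are $UD\cong\Sym(4)$ in $\Sym(5)$, and $\Sym(5)$ in $\Sym(6)$. So Theorem~\ref{A} contains the main theorem of \cite{GHS}.

\begin{mainthm}\label{B}
Let $S\le G\le \Aut(S)$, and let $G$ act on a finite set $\Omega$. Let $\mathcal A$ be the set of non-trivial point stabilisers that do not contain $S$. The action is binary if and only if the following three conditions hold.
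\begin{enumerate}
\item[(i)] $\mathcal A$ is contained in one of the following sets:
\begin{itemize}
\item the set $\mathcal I$ of subgroups of $G$ generated by an outer involution;
\item the set of intersections of conjugates of one subgroup $H$ from Theorem~\ref{A};
\item for $G=\Sym(6)$, the union of $\mathcal I$ with the $G$-class of one subgroup $\Sym(3)$ from case~\textup{(6)}.
\end{itemize}
\item[(ii)] Every point stabiliser that contains $S$ contains every member of $\mathcal A$.
\item[(iii)] The action of $G/S$ on the set of fixed points of $S$ is binary.
\end{enumerate}
Condition \textup{(iii)} always holds if $G/S$ is cyclic.
\end{mainthm}

The new content of Theorem~\ref{A} is the case $H\not\le S$, which results on simple groups do not reach. Indeed, in cases (4)--(6) the action of $S$ on the cosets of $H\cap S$ is \emph{not} binary. To my knowledge the infinite families in (4) and (5), and Theorem~\ref{B}, are also new.

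I claim no priority for the case $G=S$ of Theorem~\ref{A}. It is partly in \cite{GG2,GGL}, and the rest falls within the scope of the work announced in \cite{dVG}, which I have not seen. The proof below covers this case too and does not rely on those papers.

The method is to pass from $H$ to a smallest intersection of conjugates of $H$ that meets $S$ non-trivially. For such a subgroup, every relation $abc=1$ between non-trivial elements of $S$ in three distinct conjugates must come from three outer involutions. This determines the subgroup (Section~\ref{s:basic}), and from it we recover $H$ (Section~\ref{s:proof}).

\section{Helly sets of subgroups}

Call a set of subgroups of a finite group \emph{Helly} if every pairwise intersecting collection of right cosets of its members has a common element. Call a subgroup \emph{binary} if its conjugates form a Helly set. The three lemmas of this section are convenient forms of known ideas; compare \cite[Lemma 6.1]{GHS}, \cite[Lemma 2.4]{GG1} and \cite[Lemma 2.3]{GG2}. We write $X^\#=X\setminus\{1\}$.

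\begin{lem}\label{helly}
An action is binary if and only if its point stabilisers form a Helly set. The intersections of members of a Helly set form a Helly set. The Helly property does not depend on the ambient group. It is inherited by subsets, and by the quotient by a normal subgroup contained in every member.
\end{lem}
\begin{proof}
The non-empty sets $\{g:\alpha^g=\beta\}$ are exactly the right cosets of point stabilisers. This gives the first claim, and the second follows from $(A\cap A')g=Ag\cap A'g$. Pairwise intersecting cosets of subgroups of $L$ lie in one coset of $L$, so they can be translated into $L$. The rest is clear.
\end{proof}

\begin{lem}\label{tri}
Let $A_1,A_2,A_3$ belong to a Helly set, and let $a\in A_1$, $b\in A_2$, $c\in A_3$ satisfy $abc=1$. Then there are $x\in A_3\cap A_1$, $y\in A_1\cap A_2$ and $z\in A_2\cap A_3$ with
\[
a=x^{-1}y,\qquad b=y^{-1}z,\qquad c=z^{-1}x.
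\]
In particular, if $A_1\cap A_2=1$ then $a,b\in A_3$.
\end{lem}
\begin{proof}
The cosets $A_1$, $A_3$, $A_2c$ meet pairwise, in $1$, $c$ and $bc=a^{-1}$. Let $x$ be a common element, and put $y=xa$ and $z=yb=xc^{-1}$.
\end{proof}

If $h$ normalises an abelian group $V$, a direct calculation gives
\begin{equation}\label{id}
h\cdot h^v\cdot(h^{-2})^w=1\qquad\text{for } w\in V \text{ and } v=ww^h .
\end{equation}
A subgroup is \emph{TI} if its distinct conjugates meet trivially.

\begin{lem}\label{TI}
A TI-subgroup $K$ is binary if and only if, whenever non-trivial elements of three conjugates of $K$ have product $1$, the three conjugates coincide. In that case, if $h\in K$ and $h^2\ne1$, then every abelian subgroup normalised by $h$ normalises $K$.
\end{lem}
\begin{proof}
If two of the three conjugates coincide, then all do. So necessity follows from Lemma~\ref{tri}.

For sufficiency, take distinct pairwise intersecting cosets. They belong to distinct conjugates of $K$. Translate so that two of them are subgroups $K_1,K_2$. Any other coset $K_3g$ contains some $a\in K_1$ and some $b\in K_2$, and then $ba^{-1}\in K_3$. The hypothesis forces $a=1$ or $b=1$, so $1\in K_3g$.

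The last statement follows from \eqref{id}.
\end{proof}

\section{The groups of rank one}

We use standard information on subgroups, conjugacy classes and characters. It can be found in \cite[II.8]{Hup} for $\PSL_2(q)$, in \cite{BHR,SF} for $\PSU_3(q)$, in \cite{Suz} for $\Sz(q)$, and in \cite{Kle,Ward} for $\Ree(q)$. For automorphisms see \cite[\S\S2.5, 4.5, 4.9]{GLS3}. Facts used repeatedly are listed here, and the others are stated where they are needed.

Let $\hS$ be $\PGL_2(q)$ or $\PGU_3(q)$ in the linear and unitary cases, and $S$ otherwise. Put $d=|\hS:S|$. Then $\Aut(S)=\hS\rtimes\langle\varphi\rangle$, where $\varphi$ raises matrix entries to the $p$th power. If $\varphi$ has even order, $\sigma$ denotes the involution in $\langle\varphi\rangle$.

\smallskip\noindent\textbf{(F1)} $S$ is $2$-transitive on the set $\Delta$ of its Sylow $p$-subgroups. The group $U$ fixes one point $\infty$ and is regular on the others. We have $B:=N_S(U)=UT_1$, where $T_1$ is the stabiliser of $\infty$ and a second point $0$; both points are fixed by $\varphi$. Two-point stabilisers in $\hS$ are cyclic $p'$-groups. Hence every $p'$-subgroup of $N_{\hS}(U)$ is normalised by an element of $S$ that moves $\infty$.

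The group $\langle\varphi\rangle$ is faithful on $T_1$, so an element of $N_{\Aut(S)}(U)$ that centralises $B/U$ lies in $\hS$. Unless $S=\PSL_2(q)$ with $q$ odd, $T_1$ is transitive on $Z^\#$. The group $S$ has one class of involutions. If $p=2$, the involutions of $U$ are the elements of $Z^\#$.

\smallskip\noindent\textbf{(F2)} Let $U_2$ be the second centre of $U$. For $\PSU_3(q)$ and $\Sz(q)$ we have $U_2=U$, and the centraliser of $U/Z$ in $N_{\Aut(S)}(U)$ is $U$. For $\Ree(q)$ we have $U_2=U'=\{u\in U:u^3=1\}$, and the centraliser of $U_2/Z$ in $N_{\Aut(S)}(U)$ is $U\rtimes C_2$.

\smallskip\noindent\textbf{(F3)} $\Out(S)$ is $C_d\times C_f$ for $\PSL_2(q)$, is $C_d\rtimes C_{2f}$ for $\PSU_3(q)$, and is cyclic of odd order otherwise. Every involution outside $\hS$ is $\hS$-conjugate to $\sigma$.

For $\PSL_2(q)$, an outer involution is either \emph{diagonal} (it lies in $\hS$, and $q$ is odd) or a \emph{field involution} (and $q$ is a square). The field involutions lie in the coset $S\sigma$. They form one $S$-class if $q$ is even. If $q$ is odd they form two $S$-classes, which are interchanged by $\hS\setminus S$.

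For $\PSU_3(q)$ we have $C_{\hS}(\sigma)=C_S(\sigma)\cong\PGL_2(q)$, and $\sigma$ inverts $\hS/S$. So outer involutions in the same coset of $S$ are $S$-conjugate.

It follows in all cases that a product of two outer involutions is never an outer involution. Finally, by Lang's theorem, an element $h$ with $\langle h\rangle\cap\hS=1$ is $\hS$-conjugate to a power of $\varphi$. (If $S$ is unitary and $h$ has even order, first arrange that $\sigma\in\langle h\rangle$, and then apply Lang's theorem to $C_S(\sigma)$.)

\smallskip\noindent\textbf{(F4)} Suppose a proper subgroup of $S$ contains two conjugates of $Z$. Then $S=\PSU_3(q)$, and the subgroup fixes a non-isotropic point $P$ and contains the group $\SU_2(q)$ acting on $P^\perp$. Its Sylow $p$-subgroups are the conjugates of $Z$ belonging to the isotropic points of $P^\perp$.

\smallskip\noindent\textbf{(F5)} For $\PSU_3(q)$, write $\bar\alpha=\alpha^q$ and represent elements by matrices. With respect to the antidiagonal Hermitian form, $U$ consists of the matrices
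\[
u(\alpha,\beta)=\begin{pmatrix}1&\alpha&\beta\\0&1&-\bar\alpha\\0&0&1\end{pmatrix},\qquad \beta+\bar\beta+\alpha\bar\alpha=0,
\]
and $Z$ is given by $\alpha=0$. We have $[u,U]=Z$ for $u\in U\setminus Z$, and all such $u$ are $\hS$-conjugate. The group $T_1$ acts on $U/Z\cong\F_{q^2}$ as multiplication by the non-zero $d$th powers. The transposed matrices form the Sylow $p$-subgroup fixing $0$, and
\begin{equation}\label{trace}
\operatorname{tr}\bigl(u(\alpha,\beta)\,u(\gamma,\delta)^{\mathsf T}\bigr)=3+\alpha\gamma+\bar\alpha\bar\gamma+\beta\delta .
\end{equation}
An element of $\SU_3(q)$ with trace $t$ has characteristic polynomial $X^3-tX^2+\bar tX-1$. So it is unipotent exactly when $t=3$.

When we use an orthonormal basis instead, $E$ denotes the diagonal subgroup of $S$, and $\pi\in S$ denotes a permutation matrix of order $3$. If $d=3$, then $\omega$ is a primitive cube root of unity.

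\begin{lem}\label{unip}
Let $u\in U^\#$. Suppose that $S=\PSL_2(q)$ with $q$ odd; or $S=\PSU_3(q)$ with $q$ odd and $u\notin Z$; or $S=\Ree(q)$ and $u\in U_2\setminus Z$; or $S=\Sz(q)$ and $u\notin Z$. Then $ubc=1$ for some $S$-conjugates $b,c$ of non-trivial powers of $u$, with $b\notin U$.
\end{lem}
\begin{proof}
In the first three cases $u$ lies in a subgroup $\PSL_2(p)$. In the unitary case, use (F5) and the subgroup $\Omega_3(q)$. In the Ree case, the subgroups $\langle u\rangle$ in question are all conjugate, and lie in involution centralisers $2\times\PSL_2(q)$. Identify $u$ with $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and take $b=\left(\begin{smallmatrix}1&0\\-4&1\end{smallmatrix}\right)$. Then $ub$ has trace $-2$, and so has order $p$. Now apply Sylow's theorem in $\PSL_2(p)$.

In $\Sz(q)$ all cyclic subgroups of order $4$ are conjugate, so $u$ lies in a Frobenius subgroup $\Sz(2)=C_5\rtimes C_4$. Apply \eqref{id} with $V=C_5$.
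\end{proof}

For an element $h$ of a group $X$, put $m=|C_X(h)|$, and let $\nu(c)$ be the number of pairs $(a,b)\in h^X\times h^X$ with $ab=c$. Frobenius's formula says that
\begin{equation}\label{frob}
m^2\nu(c)=\sum_{\chi\in\mathrm{Irr}(X)}\frac{|X|}{\chi(1)}\,\chi(h)^2\chi(c^{-1}).
\end{equation}
Suppose $\ell=|X:X'|$ is $1$ or $3$, and let $\mu$ be the maximum of $|\chi(h)|/\chi(1)$ over non-linear $\chi$. These characters satisfy $\sum|\chi(h)|^2=m-\ell$. So each has $|\chi(h)|\le\sqrt{m-\ell}$, and
\begin{equation}\label{bound}
\nu(h^{-1})\ge\frac{|X|}{m^2}\bigl(\ell-(m-\ell)\mu\bigr).
\end{equation}

Part (a) of the next lemma is an argument of Gow \cite{Gow}.

\begin{lem}\label{gow}
Take $X=S$, and suppose that $p\nmid m$.
\begin{enumerate}
\item[(a)] As $c$ ranges over the generators of $\langle h\rangle$, the residue of $\nu(c)$ modulo $p$ is constant and non-zero.
\item[(b)] Let $h$ have prime order $r\ge5$, and put $e=|h^S\cap\langle h\rangle|$. If $e\le3$, or if $e=4$ and $r\ne5$, then there are $a,b\in h^S\setminus\langle h\rangle$ with $ab\in\langle h\rangle^\#$.
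\end{enumerate}
\end{lem}
\begin{proof}
(a) The Steinberg character $\mathrm{St}$ is the only irreducible character with $p\nmid|S|/\chi(1)$, and $\mathrm{St}(c)=\mathrm{St}(h)=\pm1$. Reduce \eqref{frob} modulo $p$.

(b) Suppose not, and put $O=h^S\cap\langle h\rangle$. For $c\in\langle h\rangle^\#$, the number $\nu(c)$ counts only pairs in $O\times O$. By (a), all $r-1$ elements $c$ are products of such pairs. Note that $e$ divides $r-1$. For $e=1,2,4$ there are at most $1,2,8$ non-trivial products respectively, which is too few.

For $e=3$, the nine products are the squares of the elements of $O$, once each, and their inverses, twice each. These two triples are equal or disjoint. If they are equal, there are too few products. If they are disjoint, then $\nu(h^2)=1$ and $\nu(h^{-1})=2$, contrary to (a).
\end{proof}

\section{The listed subgroups are binary}

In cases (2)--(5) of Theorem~\ref{A}, the $\Aut(S)$-class of $H$ is a single $S$-class. By Lemma~\ref{helly} we may therefore take $G=SH$ in these cases. In cases (1)--(3) the subgroup is TI, and we use Lemma~\ref{TI}.

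Case (1) follows at once from (F3). Case (6) follows from Lemma~\ref{helly}, since the natural action of $\Sym(6)$ is binary.

\subsection*{Cases (2) and (3)}
These are known \cite{GG2,GGL}, but the proofs are short. Let $a,b,c$ be non-trivial elements of conjugates of $H$ with $abc=1$.

In case (2) we must show that $a$ and $b$ lie in one Sylow $p$-subgroup. If $p=2$, this holds because they commute. If $S$ is unitary and they lie in different Sylow subgroups, we may take $a=u(0,\beta)$ and $b=u(0,\delta)^{\mathsf T}$. Their product has eigenvalue $1$ and trace $3+\beta\delta\ne3$. So it is not a scalar multiple of a unipotent matrix, a contradiction.

In the remaining cases $a,b,c$ have order $3$. Then $J=\langle a,b\rangle$ is a quotient of the triangle group $\mathbb Z^2\rtimes C_3$. So $J=V\langle a\rangle$ with $V$ abelian, normal and $2$-generated.

Let $S=\Ree(q)$. Here $C_S(a)$ is a $3$-group. If $J$ is not a $3$-group, then $a$ normalises a four-group or a subgroup of prime order at least $5$. The normalisers of such subgroups are dihedral of order $2(q-1)$, or $(2^2\times D_{(q+1)/2})\rtimes C_3$, or $C_{q\pm\sqrt{3q}+1}\rtimes C_6$. In each of these, every element of order $3$ commutes with an involution. This is a contradiction, so $J$ is a $3$-group.

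In case (3), $3\nmid q(q-1)$. So if $V\neq1$, then $J\le N_S(V)$ lies in a dihedral group of order $2(q+1)$. Whether or not $V=1$, we get $\langle a\rangle=\langle b\rangle$.

\subsection*{Cases (4) and (5)}
Witt's theorem is used here as it is for the binary affine orthogonal groups in Cherlin's list \cite{Che}.

\begin{lem}\label{witt}
Let $Q$ be a quadratic form of Witt index $1$ on a finite vector space, with non-degenerate polar form. Then $\mathrm O(Q)$ is binary on the non-zero singular vectors.
\end{lem}
\begin{proof}
Let $(v_i)$ and $(v_i')$ be tuples whose corresponding pairs lie in the same orbits. If every $v_i$ is a multiple of $v_1$, then any isometry taking $v_1$ to $v_1'$ takes each $v_i$ to $v_i'$.

Otherwise we may assume that $v_1,v_2$ are independent. They span a hyperbolic plane whose orthogonal complement has no non-zero singular vector, and so do $v_1',v_2'$. If $\sum c_iv_i=0$, then $\sum c_iv_i'$ is singular and orthogonal to $v_1'$ and $v_2'$, so it is $0$. The converse holds by symmetry. Thus $v_i\mapsto v_i'$ defines an isometry between the two spans, and it extends to the whole space by Witt's theorem.
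\end{proof}

For (4), let $Q$ be the determinant on symmetric $2\times2$ matrices over $\F_q$. The group $\mathrm O(Q)$ has order $2q(q^2-1)$ and is transitive on the $q^2-1$ non-zero singular vectors. So a stabiliser has order $2q$. The maps $X\mapsto g^{\mathsf T}Xg$ with $\det g=\pm1$ form a subgroup of $\mathrm O(Q)$, which is isomorphic to $\PGL_2(q)$ because $-1$ is a non-square. The triangular matrices with diagonal entries $\pm1$ give the subgroup $H$. It has order $2q$ and fixes a singular vector, so it is a full stabiliser in $\mathrm O(Q)$. By Lemmas~\ref{witt} and~\ref{helly}, $H$ is binary in $\PGL_2(q)$.

For (5), let $Q$ be the determinant on the $4$-dimensional $\F_s$-space of Hermitian $2\times2$ matrices over $\F_q$. It has Witt index $1$. Let a bar denote the entrywise $s$th power. The maps $X\mapsto\bar g^{\mathsf T}Xg$ with $g\in\SL_2(q)$, together with $X\mapsto\bar X$, generate a group $S\langle\sigma\rangle$. By orders, this is all of $\mathrm O(Q)=\mathrm O_4^-(s)$. The stabiliser of a suitable diagonal matrix of rank one is $UD$, so $UD$ is binary. So is $D$, which is the intersection of $UD$ with its conjugate by $x\mapsto1/x$.

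\section{Subgroups meeting the socle trivially}

From now on $S\le G\le\Aut(S)$, and we write $X_0=X\cap S$ for a subgroup $X$.

\begin{prop}\label{outer}
If $H$ is binary in $G$ and $H_0=1$, then $|H|\le2$.
\end{prop}
\begin{proof}
Let $H$ be a counterexample of least order. By Lemma~\ref{helly}, distinct conjugates of $H$ meet in at most two elements. By (F3), $H$ is not an elementary abelian $2$-group. So it contains an element $h$ whose order is $4$ or an odd prime. The group $C_S(h)$ normalises $H$, and hence centralises it, since $H_0=1$.

Since $H$ embeds in $\Out(S)$, either $\langle h\rangle\cap\hS=1$, or $S$ is unitary and $h\in\hS\setminus S$ has order $3$. In the latter case a Sylow $3$-subgroup of $\hS$ is monomial with respect to an orthonormal basis. So, up to conjugacy, there are three possibilities. For each we name an abelian subgroup $V\le S$ that is normalised by $h$ and not centralised by $h^2$.
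\begin{enumerate}
\item[(a)] $h\in\langle\varphi\rangle$. Take $V=T_1$.
\item[(b)] $h=\diag(\omega,1,1)$. Take $V=\langle\diag(1,\omega,\omega^2),\pi\rangle$. Here $|C_S(h)|=q(q^2-1)(q+1)/3$.
\item[(c)] $h$ permutes the three axes cyclically and has irreducible characteristic polynomial. Take $V=E$. Here $(q^2-q+1)/3$ divides $|C_S(h)|$.
\end{enumerate}

Choose $w\in V$ not centralised by $h^2$, and put $v=ww^h$. If two of $H,H^v,H^w$ were equal, then by \eqref{id} that subgroup would contain $h^{-2}(h^2)^w\in S^\#$. So they are distinct. By \eqref{id} and Lemma~\ref{tri}, $h$ is a product of two involutions of $H$.

Thus $h$ is inverted by an outer involution $y\in H$. This excludes (a), since $\Aut(S)/\hS$ is abelian. In (b) and (c) we get $C_S(h)\le C_S(y)$. This is impossible, because $|C_S(y)|=q(q^2-1)$ and $q\ge5$.
\end{proof}

\section{Basic subgroups}\label{s:basic}

In this section $\cF$ is a Helly set of subgroups of $G$ that is closed under conjugation and intersection. Every member of $\cF$ is binary. Call an outer involution $t$ \emph{marked} if $\langle t\rangle\in\cF$. We freely replace $(G,\cF)$ by a conjugate under $\Aut(S)$.

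\begin{lem}\label{marked}
\leavevmode
\begin{enumerate}
\item[(a)] Let $A_1,A_2,A_3\in\cF$ satisfy $(A_i\cap A_j)_0=1$ for $i\ne j$. Let $a,b,c\in S^\#$ lie in $A_1,A_2,A_3$ respectively, with $abc=1$. Then $a=xy$, $b=yz$, $c=zx$ for marked involutions $x,y,z$ with $x,y\in A_1$. In particular, $y$ inverts $a$ and $b$.
\item[(b)] If $t\ne t'$ are marked and $tt'\in A\in\cF$, then $t,t'\in A$.
\item[(c)] Suppose $S$ is not $\PSL_2(q)$ with $q$ odd. If $Z\le A\le S$ for some $A\in\cF$, then no involution is marked.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By Proposition~\ref{outer}, each of the elements $x,y,z$ of Lemma~\ref{tri} is trivial or marked. They lie in the same coset of $S$ and are not all trivial.

(b) Apply Lemma~\ref{tri} to $\langle t\rangle$, $\langle t'\rangle$ and $A$.

(c) A marked involution $t$ is $\hS$-conjugate to $\sigma$. So it inverts a non-trivial element $z$ of a conjugate of $Z$. By (F3), the involution $tz$ is $S$-conjugate to $t$, and so is marked. Now (b) gives $t\in S$, which is absurd.
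\end{proof}

Call $K\in\cF$ \emph{basic} if $S\not\le K$ and $K$ is minimal subject to $K_0\ne1$. Fix a basic $K$ and put $N=N_G(K)$. By minimality, $(K\cap K^g)_0=1$ for $g\notin N$. Therefore
\begin{equation}\label{K}
N_G(X)\le N\ \text{ whenever } 1\ne X\le K_0;\qquad [N_0,K]\le K_0;\qquad N_0\ne S.
\end{equation}

A \emph{triangle} is a triple $(a,b,c)$ of non-trivial elements of conjugates of $K_0$ with $abc=1$, $a\in K_0$ and $b\notin K_0$. The three conjugates of $K$ involved are distinct, so Lemma~\ref{marked}(a) applies. In particular:
\begin{equation}\label{refl}
\text{for every triangle $(a,b,c)$, some marked involution $y\in K$ inverts both $a$ and $b$.}
\end{equation}
The Suzuki and Ree groups have no outer involutions, so for them there are no triangles.

\subsection{The case where $p$ divides $|K_0|$}

\begin{prop}\label{pcase}
If $p$ divides $|K_0|$, then up to conjugacy in $\Aut(S)$ one of the following holds:
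\begin{itemize}
\item $Z\le K\le U$, and $S$ is not $\PSL_2(q)$ with $q$ odd;
\item $K$ is as in Theorem~\textup{\ref{A}(4)};
\item $G=\Sym(6)$ and $K=\Sym(3)$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume $K_0\cap U\ne1$. Suppose $K_0$ meets a second Sylow $p$-subgroup non-trivially. By \eqref{K}, $N_0$ contains two conjugates of $Z$. By (F4), $S$ is unitary and $N_0\cap U=Z$. But then $K_0\cap Z\ne1$, so $U\le N_0$, a contradiction. Hence $N$ fixes $\infty$.

By (F1) and \eqref{K}, $K_0$ has no non-trivial $p'$-subgroup, so $K_0\le U$. Moreover,
\begin{equation}\label{inner}
\text{if $Z\le K_0$, then $K\le\hS$ and $|K:K_0|\le2$.}
\end{equation}
Indeed, in that case $B\le N$, so $K$ centralises $B/U$ and lies in $\hS$. A $p$-complement of $K$ then lies in $K\cap K^g$ for some $g\notin N$, by (F1). So it has order at most $2$.

\smallskip\emph{Suppose that $S$ is not $\PSL_2(q)$ with $q$ odd.} Then $d$ is odd, so by \eqref{inner} it suffices to prove that $Z\le K_0$.

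Assume first that $K_0\cap Z=1$. Then $p$ is odd, and $K_0$ contains an element $u\in U_2\setminus Z$ of order $p$. Choose $g\in U$ with $u^g=uz$ and $z\in Z^\#$. Then $(u^{-2},uz,uz^{-1})$ is a triangle, so some $y\in K$ inverts $u$ and $z$. As $z\in N$, we get $z^{-2}=[z,y]\in K_0$, a contradiction.

So there is $a\in K_0\cap Z^\#$, and $U\le N$. Assume $Z\not\le K_0$. For every $b\in Z\setminus K_0$, the triple $(a,b,(ab)^{-1})$ is a triangle by (F1). Let $y$ be as in \eqref{refl}.

If $S$ is unitary, then $[U,y]\le K_0$ contains an element $u\notin Z$, by (F2). Then $Z=[u,U]\le K_0$, a contradiction. If $S=\PSL_2(q)$, then $q=s^2$ and $y$ acts on $U\cong\F_q$ as $x\mapsto\lambda x^s$, so $b\in\F_sa$. Thus $U$ is the union of the proper subgroups $K_0$ and $\F_sa$, which is impossible.

\smallskip\emph{Suppose that $S=\PSL_2(q)$ with $q$ odd.} Here $U\le N$. Let $a\in K_0^\#$. By Lemma~\ref{unip} and \eqref{refl}, some outer involution $y\in K$ inverts $a$.

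If $y$ is diagonal, it has the form $x\mapsto-x+\beta$, so $q\equiv3\pmod4$. Then $U=[U,y]\le K_0$, and \eqref{inner} shows that $K$ is as in Theorem~\ref{A}(4).

Otherwise $q=s^2$ and $\F_sa=[U,y]\le K_0$. By \eqref{inner}, $K_0\ne U$. Since $T_1$ is irreducible on $U$, some conjugate of $K_0$ in $U$ meets $K_0$ trivially. Hence $K_0=\F_sa$, and the $N_G(U)$-conjugates of $K_0$ are $\F_s$-lines in the plane $U$.

If there were three such lines, there would be a triangle inside $U$. An outer involution would then invert two $\F_s$-independent elements of $U$. But only the maps $x\mapsto-x+\beta$ do so among involutions, and they lie in $S$. So there are at most two such lines.

The group $T_1$ alone produces $(s+1)/2$ lines. Therefore $s=3$, and $G$ does not fuse the two classes of subgroups of order $3$ in $S\cong\Alt(6)$. As $G\ne S$, we have $G=\Sym(6)$. We may take $K_0=\langle(123)\rangle$. The odd involution $y$ inverting $(123)$ is a transposition, so $K=\Sym(3)$.
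\end{proof}

\subsection{The case where $p$ does not divide $|K_0|$}

\begin{lem}\label{split}
Let $S=\PSL_2(q)$, let $A\in\cF$, and let $h\in A\cap T_1$ with $h^2\ne1$. Suppose that $(A\cap A^u)_0=1$ for all $u\in U^\#$. Then $q=s^2$, $h^{s+1}=1$ and $D\le A$.
\end{lem}
\begin{proof}
Let $v\colon x\mapsto x+\beta$ be any element of $U^\#$. As $h^2\ne1$, we have $v=ww^h$ for some $w\in U$, and $1,v,w$ are distinct. By \eqref{id} and Lemma~\ref{marked}(a), some involution $y\in A$ inverts $h$ and $h^v$. It preserves $\{\infty,0\}$ and $\{\infty,\beta\}$, so it fixes all three points. Hence $q=s^2$ and $y$ is the map $x\mapsto\beta^{1-s}x^s$. As $\beta$ varies, these maps generate $D$. Finally, $h^{-1}=h^y=h^s$.
\end{proof}

\begin{prop}\label{pprime}
If $p\nmid|K_0|$, then $S=\PSL_2(q)$ with $q$ even. Moreover, either $q$ is a square and $K_0$ is conjugate to $D_0$, or $f$ is odd and $|K_0|=3$.
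\end{prop}

\begin{proof}[Proof for $S=\PSL_2(q)$]
\emph{Step 1: $|K_0|$ is odd.} Suppose not. Then $q\ge7$ is odd, and $K_0$ is cyclic, dihedral, $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. So $K_0$ has an involution $a$ with $C_{K_0}(a)$ abelian. Since $C_S(a)$ is a non-abelian dihedral group, it contains an involution $b\notin K_0$. Then $(a,b,ab)$ is a triangle.

By Lemma~\ref{marked}(a), there is $y\in K$ centralising $V=\langle a,b\rangle$ such that $y$, $ya$ and $yb$ are marked. As $C_{\hS}(V)=V$, the element $y$ is a field involution, and the outer involutions centralising $V$ are the four elements of $Vy$. If $yab$ were marked, Lemma~\ref{marked}(b) applied to $a=(yb)(yab)$ would give $b\in K$. So exactly three elements of $Vy$ are marked. In particular, exactly one of the two $S$-classes of field involutions is marked.

Choose $\delta\in C_{\hS}(a)\setminus S$ and put $W=V^\delta$. Since $\delta$ interchanges the two classes, exactly one marked involution centralises $W$. Hence $(a,b^\delta,ab^\delta)$ is not a triangle, and $W\le K_0$. So $N_0$ contains $N_S(W)\cong\Sym(4)$, as well as the dihedral group $C_S(a)$ of order $q-1$.

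If $q>9$, then $q\geq25$ and $C_S(a)$ is maximal in $S$. So $N_0=S$, a contradiction. If $q=9$, then $N_0=N_S(W)$ and $K_0=W$. The marked involutions $y$ and $ya$ act in the same way on $W$, so neither centralises it. Since $N_0$ induces $\Sym(3)$ on $W$, the group $[N_0,y]$ acts non-trivially on $W$. This contradicts \eqref{K}.

\smallskip
Thus $K_0=\langle h\rangle$ is cyclic of odd order, and lies in a maximal torus $T$ of $S$. Suppose $T=T_1$. No $u\in U^\#$ normalises $K$, since $[h,u]$ is a non-trivial $p$-element. By Lemma~\ref{split}, $K_0=D_0$. This group has order $s+1$, so $q$ is even, as required. We may therefore assume $|T|=(q+1)/d$.

\smallskip\emph{Step 2: there is no triangle.} Suppose there is one, and take $y$ as in \eqref{refl}. It lies in $N_{\Aut(S)}(T)=C_{q+1}\rtimes C_{2f}$, all of whose involutions lie in $\hS$. So $q$ is odd and $\hS\le G$. The cyclic group $\widehat T=C_{\hS}(T)$ of order $q+1$ lies in $N$ and is inverted by $y$. Hence $K_0=T=[\widehat T,y]$. Thus $k=(q+1)/2$ is odd, and $q\ge9$.

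The group $S$ has $qk$ involutions. Each of the $q(q-1)/2$ conjugates of $T$ is inverted by $k$ of them; call such a set of $k$ involutions a \emph{line}. Each involution lies on $(q-1)/2$ lines, and two involutions lie on at most one line. Let $L$ be the line of $T$. The number of collinear pairs $(i,j)$ with $i\in L$ and $j\notin L$ is
\[
k\cdot\frac{q-3}{2}\cdot\frac{q-1}{2}>k(q-1).
\]
There are only $k(q-1)$ involutions outside $L$. So some $j\notin L$ is collinear with two distinct $i,i'\in L$.

Now $(i'i,ij,ji')$ is a triangle whose first two entries are inverted by $i\in S$. By \eqref{refl} they are also inverted by some $y'\in\hS\setminus S$. Then $iy'\neq1$ lies in two distinct conjugates of $\widehat T$, which is impossible.

\smallskip\emph{Step 3.} By Lemma~\ref{gow}(a), $h=ab$ with $a,b\in h^S$. By Step 2, $a,b\in h^S\cap K_0=\{h,h^{-1}\}$. So $h$ has order $3$. If $q$ were odd, $h$ would lie in a subgroup $\Alt(4)$, and \eqref{id} would give a triangle. So $q$ is even, and $3\mid q+1$ shows that $f$ is odd.
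\end{proof}

\begin{proof}[Proof for $S=\Sz(q)$ or $\Ree(q)$]
There are no triangles. In $\Ree(q)$, the centraliser $2\times\PSL_2(q)$ of an involution is generated by involutions and is not a $p'$-group. So an involution in $K_0$ would give a triangle.

Hence in both cases $|K_0|$ is prime to $6$, and all Sylow subgroups of $K_0$ are cyclic. If $r$ is the largest prime divisor of $|K_0|$, then $K_0$ has a unique subgroup $\langle h\rangle$ of order $r$. As there are no triangles, for $c\in\langle h\rangle^\#$ all pairs counted by $\nu(c)$ lie in $\langle h\rangle$. In particular $\nu(h^{-1})\le r\le m$, where $m=|C_S(h)|$.

For $\Ree(q)$ we have $m-1\le q+\sqrt{3q}\le4q/3$, and non-trivial irreducible characters have degree at least $q^2-q+1$. So
\[
(m-1)\mu\le\frac{(4q/3)^{3/2}}{q^2-q+1}<\frac12 .
\]
Now \eqref{bound} gives $\nu(h^{-1})>|S|/(2m^2)>m$, a contradiction.

For $\Sz(q)$, the number $m$ is odd and $e\in\{2,4\}$, so $r=5$ by Lemma~\ref{gow}(b). Thus $m=q\pm\sqrt{2q}+1$, with $m=5$ if $q=8$ and $m=25$ if $q=32$. By Suzuki's character table, non-trivial irreducible characters satisfy $\chi(1)\ge(q-1)\sqrt{q/2}$ and $|\chi(h)|\le\min(4,\sqrt{m-1})$. So $(m-1)\mu$ is at most $8/14$, $96/124$ and $3/5$ for $q=8$, $q=32$ and $q\ge128$ respectively. By \eqref{bound}, $\nu(h^{-1})\ge|S|/(5m^2)>5$, a contradiction.
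\end{proof}

\begin{proof}[Proof for $S=\PSU_3(q)$]
A \emph{homology} is a non-trivial element represented by $\diag(\lambda,1,1)$ in some orthonormal basis. Its \emph{centre} is the first axis. An outer involution is induced by a map that is semilinear with respect to $\alpha\mapsto\bar\alpha$. So if it fixes the three axes of an orthonormal basis, then it inverts $E$.

\smallskip\emph{Step 1: $K_0$ contains no homology.} Suppose $a\in K_0$ is one. Take any orthonormal basis in which $a=\diag(\lambda,1,1)$, and put $b=\diag(1,\lambda,1)$ and $c=\diag(1,1,\lambda)$. These are conjugate to $a$ under $\langle\pi\rangle$, and $abc=1$ in $S$.

If $b\notin K_0$, then the involution $y$ of \eqref{refl} fixes the three axes. As $E\le N$, we get $1\ne E^2=[E,y]\le K_0$. Then $\pi\in N$ by \eqref{K}, so $b\in K_0$ after all.

Thus the set of centres of elements of $a^S\cap K_0$ is closed under passing to orthogonal non-isotropic points. The orthogonality graph on non-isotropic points is connected, because $S$ is primitive on them. So $a^S\subseteq K_0$, which is absurd.

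When $q$ is odd, the involutions of $S$ are homologies. Hence $|K_0|$ is odd for every $q$.

\smallskip\emph{Step 2: $|K_0|$ is prime to $q-1$.} Otherwise we may assume that $K_0$ contains an element $h=\diag(\lambda,1,\lambda^{-1})\in T_1$ of odd prime order, with $\lambda\in\F_q$. Applying \eqref{id} with $w\in Z^\#$ gives a triangle. The involution $y$ inverting $h$ and $h^v$ preserves their fixed sets $\{\infty,0\}$ and $\{\infty,0^v\}$ in $\Delta$. So $y$ fixes $\infty$ and $0$, and is the product of $\sigma$ and a diagonal matrix. Then $y$ centralises $h$, a contradiction.

\smallskip\emph{Step 3: $3\nmid|K_0|$.} Otherwise $3\mid q+1$. By Step 1, $K_0$ contains $a=\diag(1,\omega,\omega^2)$ for some orthonormal basis. Let $v=\diag(\xi,1,\xi^{-1})$ with $\xi$ of order $q+1$. Then $\pi^{-1}\pi^v$ is a homology, so some $b\in\{\pi,\pi^v\}$ lies outside $K_0$.

The matrices $a$, $b$, $(ab)^{-1}$ all have characteristic polynomial $X^3-1$. So they are conjugate in $S$ and form a triangle. Hence a semilinear map inverts $a$ and $b$ modulo scalars. The matrix commutator $[a,b]=[a^{-1},b^{-1}]$ is the scalar $\omega^{\pm1}$, so we get $\bar\omega=\omega$. This is false, since $q\equiv-1\pmod3$.

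\smallskip\emph{Step 4: $K_0$ is a cyclic maximal torus.} Every prime divisor of $|K_0|$ is now at least $5$, and divides $q+1$ or $q^2-q+1$. A non-cyclic Sylow subgroup of $K_0$ would be conjugate into $E$ and would contain a homology. So all Sylow subgroups are cyclic, and $K_0$ has a unique subgroup $\langle h\rangle$ of some prime order $r$.

The centraliser $T=C_S(h)$ is either conjugate to $E$, with $N_S(T)/T\cong\Sym(3)$, or cyclic of order $(q^2-q+1)/d$, with $|N_S(T):T|=3$. So $e\le3$. By Lemma~\ref{gow}(b) and \eqref{refl}, some outer involution $y\in K$ inverts $h$.

Suppose $T=E$, and represent $h$ by a matrix of order $r$ in $\SU_3(q)$. Its eigenvalues are distinct and satisfy $\bar\lambda=\lambda^{-1}$, so $y$ fixes each eigenspace. Then $E^2\le K_0$, and $E^2$ contains homologies of order $r$. This contradicts Step 1.

So $m=|T|=(q^2-q+1)/d\ge7$. This is prime to $|C_S(y)|=q(q^2-1)$, so $T=[T,y]\le K_0\le N_S(T)$. By Step 3, $K_0=T$.

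\smallskip\emph{Step 5: there are too many triangles.} Let $X$ be the union of the conjugates of $T^\#$. Then $|X|=\rho|S|$, where $\rho=(m-1)/(3m)\ge2/7$. Put $Y=\{b\in X:hb\in X\}$.

There are $q^2(q^3+1)$ outer involutions, all $\hS$-conjugate. Since $N_{\Aut(S)}(T)=C_{dm}\rtimes C_{6f}$, each element of $X$ is inverted by exactly $dm=q^2-q+1$ of them. So each outer involution inverts $dm|X|/(q^2(q^3+1))$ elements of $X$. Every $b\in Y$ is inverted by one of the $dm$ involutions inverting $h$: this is clear if $b\in T$, and follows from \eqref{refl} otherwise. Hence
\begin{equation}\label{upper}
\frac{|Y|}{|X|}\le\frac{q^2-q+1}{q^2(q+1)}\le\frac7{36}<\frac15 .
\end{equation}

For $\chi\in\mathrm{Irr}(S)$, let $\theta_\chi$ be the mean of $\chi$ on $X$. It is real, since $X=X^{-1}$. Frobenius's formula and Parseval's identity give
\[
\frac{|Y|}{|X|}=\rho\sum_\chi\theta_\chi^2\,\frac{\chi(h)}{\chi(1)},\qquad\qquad \sum_\chi\theta_\chi^2=\frac1\rho\le\frac72 .
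\]
By the character table \cite{SF}, the irreducible characters that do not vanish on $X$ are:
\begin{itemize}
\item the trivial character;
\item two characters, of degrees $q^2-q$ and $q^3$, equal to $-1$ on $X$;
\item characters of degree $(q+1)^2(q-1)\geq32$, whose values on $X$ have modulus at most $3$.
\end{itemize}
Those of the last kind contribute at most $1/2$ to $\sum\theta_\chi^2$. Therefore
\[
\frac{|Y|}{|X|}\ge\frac27\Bigl(1-\frac16-\frac1{27}-\frac3{64}\Bigr)>\frac15 ,
\]
contradicting \eqref{upper}.
\end{proof}

\section{Proof of Theorem~\ref{A}}\label{s:proof}

Let $H$ be binary in $G$, with $S\not\le H$. By Proposition~\ref{outer} we may assume $H_0\ne1$. Let $\cF$ be the set of intersections of conjugates of $H$. Every $A\in\cF$ with $A_0\ne1$ contains a basic member, and every other $A\in\cF$ has order at most $2$.

\subsection{Unitary, Suzuki and Ree groups}
By Propositions~\ref{pcase} and~\ref{pprime} and Lemma~\ref{marked}(c), no involution is marked, and every non-trivial member of $\cF$ contains a conjugate of $Z$.

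Suppose $H$ contains two conjugates of $Z$. Then $H_0$ is as in (F4). Take conjugates $H_1,H_2,H_3$ of $H$ belonging to the three axes of an orthonormal basis. No isotropic point is orthogonal to two of the axes, so the $H_i$ meet pairwise trivially. For $\xi$ of order $q+1$, the relation
\[
\diag(1,\xi,\xi^{-1})\,\diag(\xi^{-1},1,\xi)\,\diag(\xi,\xi^{-1},1)=1
\]
contradicts Lemma~\ref{tri}.

So we may assume that $Z\le H\le N_G(U)$, and then $H\cap H^g=1$ whenever $g$ moves $\infty$. By Lemma~\ref{tri}:
\begin{equation}\label{star}
\text{if $u\in(H\cap U)^\#$, and $b,c$ lie in conjugates of $(H\cap U)^\#$, and $ubc=1$, then $b\in U$.}
\end{equation}

Assume $H\ne Z$, and choose $L\in\cF$ minimal subject to $Z<L\le H$. Then $L/Z$ is a binary TI-subgroup of $N_G(U)/Z$.

We claim that $L\cap U\ne Z$. Suppose otherwise, and let $hZ\in L/Z$ have prime order. If this order is odd, then $U_2/Z$ normalises $L/Z$ by Lemma~\ref{TI}. The two groups then normalise each other and meet trivially, so they commute. This contradicts (F2).

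So $hZ$ has order $2$. If $p$ is odd, we may choose $h$ to be an involution. If $p=2$, then $S$ is unitary and $h$ is conjugate in $N_{\Aut(S)}(U)$ to some $u(\alpha,\beta)\sigma$. The square of this element is $u(\alpha+\bar\alpha,\ \beta+\bar\beta+\alpha^2)$. It lies in $Z$, so $\alpha=\bar\alpha$ and the square is trivial.

In either case $h$ is an involution, and $C_S(h)$ contains $\PGL_2(q)$, $\SL_2(q)$ or $\PSL_2(q)$. So $C_S(h)$ has no normal Sylow $p$-subgroup, and contains an element $g$ moving $\infty$. Then $h\in H\cap H^g=1$. This contradiction proves the claim.

Take $u\in(L\cap U)\setminus Z$. Suppose $S=\Ree(q)$ and $u\notin U_2$, and choose $g\in U$ with $[u,g]\notin Z$. Since $u^gu^{g^{-1}}u^{-2}\in Z$, Lemma~\ref{TI} shows that $g$ normalises $L$. We may then replace $u$ by $[u,g]\in U_2\setminus Z$. So Lemma~\ref{unip} contradicts \eqref{star} in all cases except $S=\PSU_3(q)$ with $q$ even.

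In that case, identify $U/Z$ with $\F_{q^2}$ and put $W=(L\cap U)/Z$. The $T_1$-orbit $O$ of $uZ$ consists of the non-zero vectors of $(q+1)/d\ge3$ lines over $\F_q$. By Lemma~\ref{TI}, if three elements of $O$ have sum $0$ and one lies in $W$, then all do. Hence $W$ contains the line through $uZ$. Every other element of $O$ is the sum of a non-zero vector on this line and an element of $O$ on a third line. So $O\subseteq W$, and $U\le H$.

Choose $\beta$ with $\beta+\bar\beta=1$, and put $\kappa=\beta\bar\beta$. By \eqref{trace}, the product
\[
u(1,\beta)\;u(\kappa^{-2}\beta,\ \kappa^{-3}\bar\beta)^{\mathsf T}
\]
has trace $3$, so it is unipotent. This contradicts \eqref{star}. We conclude that $H=Z$.

\subsection{$S=\PSL_2(q)$ with $q$ odd}\label{s:odd}
By Propositions~\ref{pcase} and~\ref{pprime}, either $q\equiv3\pmod4$ or $G=\Sym(6)$.

Let $q\equiv3\pmod4$. We may assume that $H$ contains the group in case (4). By (F4), $H=UC$, where $C$ fixes $\infty$ and $0$. If $g$ moves $\infty$, then $H\cap H^g$ contains no conjugate of $U$, so it has order at most $2$. By (F1), $|C\cap\hS|=2$.

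An element of odd prime order in $C$ would be conjugate to a power of $\varphi$. It would centralise a subgroup $\PSL_2(p)$, and hence an element moving $\infty$, which is impossible. Since $f$ is odd, it follows that $|C|=2$. This is case (4).

Let $G=\Sym(6)$. Each basic member is a group $\Sym(J)$ with $|J|=3$, or the image of one under an outer automorphism. The two kinds cannot both occur. Indeed, $(123)(456)$ lies in a subgroup of the second kind, and Lemma~\ref{tri} with $A_1=\Sym\{1,2,3\}$ and $A_2=\Sym\{4,5,6\}$ would put $(123)$ in that subgroup. So we may assume that all basic members are of the first kind, and that $\Sym\{1,2,3\}\le H$.

The transpositions in $H$ generate a normal subgroup $Y$, which is the product of the symmetric groups on its orbits. Suppose $Y$ has a second non-trivial orbit, containing $5$ and $6$, say. For $g=(15)(26)$, the group $H\cap H^g$ contains $(12)(56)$ but no basic member, a contradiction.

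So $Y=\Sym(k)$ with $3\le k\le5$, and $H=Y\times Y_1$, where $Y_1\le\Sym(6-k)$ contains no transposition. If $Y_1\ne1$, then $k=3$ and $Y_1=\langle(456)\rangle$. For $g=(14)(25)(36)$, the group $H\cap H^g$ then has order $9$ and contains no basic member, again a contradiction. So $H=\Sym(k)$, which is case (6).

\subsection{$S=\PSL_2(q)$ with $q$ even, and $|H_0|$ odd}\label{s:evenodd}
Here $H_0$ lies in a cyclic torus $T$ of order $q\pm1$. Put $M=N_G(T)$. Then $H\le M$, and $(H\cap H^g)_0=1$ for $g\notin M$. We first show:
\begin{equation}\label{fix}
\text{if $k\in H$ fixes a point of $\Delta$, then $k^2\in S$.}
\end{equation}

Suppose $k^2\notin S$. The element $k$ normalises a Sylow $2$-subgroup $V$ of $S$, which is self-centralising in $\Aut(S)$. Choose $w\in V$ not centralised by $k^2$, and put $v=ww^k$. None of $w$, $v$, $vw^{-1}$ is centralised by $k$. The group $V\cap M$ is $k$-invariant of order at most $2$, so none of these three elements lies in $M$. Thus $H,H^v,H^w$ meet pairwise in at most two elements. By \eqref{id} and Lemma~\ref{tri}, $k$ is a product of two elements of order at most $2$. As $\Out(S)$ is abelian, $k^2\in S$. This proves \eqref{fix}.

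Suppose $T=T_1$. Lemma~\ref{split} gives $q=s^2$, $D\le H$ and $H_0=D_0$. Elements of $H$ of odd order fix $0$. Each $2$-element fixes a point of $\Delta$, because $|\Delta|$ is odd. By \eqref{fix}, the cyclic group $H/H_0$ has order $2$. So $H=D$.

Suppose $|T|=q+1$. Since $H$ contains a basic member, $f$ is odd by Proposition~\ref{pprime}. So there are no outer involutions, and $H\cap H^g=1$ for $g\notin M$. It follows that
\begin{equation}\label{inM}
\text{if $a\in H^\#$, and $b,c$ lie in conjugates of $H^\#$, and $abc=1$, then $b,c\in M$.}
\end{equation}
Indeed, if $b\in H^g$ with $g\notin M$, then by Lemma~\ref{tri} one conjugate of $H$ would meet both $H$ and $H^g$ non-trivially, which is impossible.

Let $H_0=\langle h\rangle$. By Lemma~\ref{gow}(a) and \eqref{inM}, $h$ is a product of two elements of $h^S\cap M=\{h,h^{-1}\}$. So $|H_0|=3$.

Assume $H\ne H_0$, and take $k\in H$ of prime-power order whose image in $\Out(S)$ has prime order. By \eqref{fix} and (F3), $k$ itself does not have prime order. So $k$ has order $9$, with $\langle k^3\rangle=H_0$, and $q=q_1^3$ for some $q_1$.

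Put $X=S\langle k\rangle$. The element $k$ acts on $T$ as the power $q_1^2$ or $q_1^4$. So $C_S(k)=C_T(k)$ has order $q_1+1$, and $m=|C_X(k)|=3(q_1+1)$. Non-linear irreducible characters of $X$ have degree at least $q-1$. Thus in \eqref{bound}, with $\ell=3$, we have
\[
(m-3)\mu\le\frac{(3q_1)^{3/2}}{q_1^3-1}\le\frac{6\sqrt6}{7}<\frac{21}{10},
\qquad\text{and so}\qquad
\nu(k^{-1})>\frac{3\,q(q^2-1)}{10\,(q_1+1)^2}>q+1 .
\]
But by \eqref{inM}, the first entry of each pair counted by $\nu(k^{-1})$ is an element of odd order in $M\cap Sk$. Such elements lie in $Tk$, so $\nu(k^{-1})\le q+1$. This contradiction shows that $H=H_0$, which is case (3).

\subsection{$S=\PSL_2(q)$ with $q$ even, and $|H_0|$ even}
We may assume $H\cap U\ne1$. Then $A=\bigcap_{u\in U}H^u$ lies in $\cF$, is normalised by $U$, and has $A_0\ne1$. Applying (F4) to $N_S(A_0)$ gives $A_0\le B$. Let $K\le A$ be basic. Either $K=U$, or $K_0$ is a non-trivial subgroup of $B$ of odd order, and then $U=[U,K_0]\le A$. So in both cases $H=UC$, where $C\le\Gamma\mathrm L_1(q)$ fixes $\infty$ and $0$.

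Suppose $C_0=1$. Then $K=U$, so no involution is marked. Hence $H\cap H^g=1$ whenever $g$ moves $\infty$. By (F3), every element of $C$ centralises a subgroup $\PSL_2(2)$, and hence an element moving $\infty$. So $C=1$ and $H=U=Z$.

Suppose $C_0\ne1$, and let $\tau$ be the map $x\mapsto1/x$. The binary subgroup $H\cap H^\tau$ meets $S$ in $C_0\le T_1$. By \S\ref{s:evenodd}, $q=s^2$ and $H\cap H^\tau=D$. Thus $D\le C$ and $C_0=D_0$.

The norm from $\F_q$ to $\F_s$ induces an isomorphism $\Gamma\mathrm L_1(q)/D\cong\Gamma\mathrm L_1(s)$, under which $C/D$ meets $\GL_1(s)$ trivially. By Hilbert's Theorem 90, we may conjugate $H$ by an element of $T_1$ so that $C=D\langle\varphi^i\rangle$ for some $i$. The previous paragraph still applies, and now $\tau$ normalises $C$. Hence $C\le H\cap H^\tau=D$, and $H=UD$.

This completes the proof of Theorem~\ref{A}.\qed

\section{Proof of Theorem~\ref{B}}

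The last sentence of the theorem is the Chinese remainder theorem: the subgroups of a cyclic group form a Helly set.

\subsection*{Necessity}
Let the action be binary, and let $\cF$ be the set of intersections of point stabilisers. Condition (iii) follows from Lemma~\ref{helly}. Every $A\in\mathcal A$ is listed in Theorem~\ref{A}.

If $A\not\le S$, then $A=A_0\langle t\rangle$ for a marked involution $t$. This is clear in cases (1) and (6). In case (4), intersect $A$ with its conjugate by $x\mapsto1/x$. In case (5), the same operation takes $UD$ to $D$, and $D$ meets its conjugate by $x\mapsto x+1$ in $\langle\sigma\rangle$.

Let $t'\ne t$ be an $S$-conjugate of $t$. Then $tt'\in S$. By Lemma~\ref{marked}(b), every stabiliser containing $S$ contains $t$. This proves (ii).

For (i), we may assume that $\mathcal A$ has a member of one of the types (2)--(6).
\begin{itemize}
\item If $Z\in\mathcal A$, then no involution is marked, so all members of $\mathcal A$ lie in $S$. Type (3) is excluded by Lemma~\ref{tri}, because an element of order $3$ is then a product of involutions from two distinct conjugates of $Z$. So $\mathcal A$ is the class of $Z$.
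\item If type (3) occurs, then there are no outer involutions and $Z\notin\mathcal A$. So $\mathcal A$ is a single class.
\item If type (4) or (5) occurs, then $Z\notin\mathcal A$ and there is a single class of outer involutions. So each member of $\mathcal A$ is an intersection of conjugates of the group in (4), or of $UD$, respectively.
\item Suppose type (6) occurs. As in \S\ref{s:odd}, $\cF$ contains only one of the two classes of subgroups $\Sym(3)$, say the natural one. Then transpositions are marked. If $\Sym(4)\notin\cF$, we have the third possibility in (i). If $\Sym(4)\in\cF$, then $(12)(34)(56)$ is not marked, by Lemma~\ref{marked}(b), because its product with $(56)$ lies in $\Sym(4)$. So every member of $\mathcal A$ is an intersection of conjugates of $\Sym(5)$.
\end{itemize}

\subsection*{Sufficiency}
We first check that the three sets in (i) are Helly. For the second set this follows from Theorem~\ref{A} and Lemma~\ref{helly}.

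For the first and third sets, suppose some pairwise intersecting collection of cosets has no common element. After translation we may assume that one coset is $\{1,t\}$, with $t$ an outer involution. For the third set, with $\Sym(3)$ natural, we may take $t$ to be a triple transposition, since the natural subgroups $\Sym(2)$ and $\Sym(3)$ form a Helly set.

The collection includes cosets $A$ and $A'\,t$ with $t\notin A$ and $t\notin A'$. They meet, so $t$ is the product of an element of $A'^{\#}$ and an element of $A^\#$. By (F3), these two elements are not both outer involutions. This settles the first set. For the third set, one of them is a $3$-cycle and the other is an involution, since $t$ is odd. Then $t$ inverts a $3$-cycle, which a triple transposition cannot do.

So (i) implies that $\mathcal A\cup\{1\}$ is Helly. Now take a pairwise intersecting collection of cosets of point stabilisers. If all these stabilisers contain $S$, then (iii) gives a common element. Otherwise, the cosets of members of $\mathcal A\cup\{1\}$ have a common element $g$; let $Ag$ be one of them. Each remaining coset meets $Ag$, and so contains it by (ii). Hence $g$ lies in every coset, and the action is binary.\qed

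\end{document}
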